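\documentclass[10pt]{amsart}
\usepackage[a4paper, total={6in,8in}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\proofpart}[2]{\par\addvspace{\medskipamount}\noindent\emph{Part #1: #2}\par\nobreak\smallskip}
\DeclareMathOperator{\Div}{div}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Inv}{\mathcal{N}}
\newcommand{\vm}[1]{\langle #1\rangle}
\newcommand{\vvm}[1]{\langle\!\langle #1\rangle\!\rangle}

\title[A short proof of two hydrodynamic limits for the BFD equation]{A short proof of the acoustic and Stokes--Fourier limits for the Boltzmann--Fermi--Dirac equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
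We give a short, self-contained proof of Sampaio's acoustic and Stokes--Fourier limit theorems for weak solutions of the Boltzmann--Fermi--Dirac equation on the torus of dimension $N\ge2$.
The proof uses a bounded unknown that treats particles and holes symmetrically.
In this unknown the collision product satisfies a simple exact identity, and the limit can be taken weakly in $L^2$.
The argument covers every nonzero collision kernel of at most linear growth and slightly relaxes the condition on the Mach number.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Boltzmann--Fermi--Dirac (BFD) equation of Nordheim \cite{No} and Uehling and Uhlenbeck \cite{UU} describes a gas of fermions through a density $f(t,x,v)$, where $x\in\T^N=\R^N/\mathbb Z^N$, $v\in\R^N$ and $N\ge2$.
In units where the exclusion principle reads $0\le f\le1$, its dimensionless form is
\begin{equation}\label{eq:bfd}
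\sigma\partial_tf+v\cdot\nabla_xf=\frac1\kappa Q(f),
\end{equation}
with Strouhal number $\sigma$, Knudsen number $\kappa$ and collision integral
\[
Q(f)=\iint_{\R^N\times\mathbb S^{N-1}}b(v-v_*,\omega)\big(f'f'_*(1-f)(1-f_*)-ff_*(1-f')(1-f'_*)\big)\,dv_*d\omega .
\]
Stars and primes indicate evaluation at $v_*$, at $v'=v-((v-v_*)\cdot\omega)\omega$ and at $v'_*=v+v_*-v'$.

\subsection{Presentation of the problem}

Consider solutions close to the equilibrium $F(v)=(1+e^{|v|^2/2-1})^{-1}$, written as
\[
f=F+\mu F(1-F)g,
\]
where $\mu$ is the Mach number.
As $\kappa,\mu\to0$, one expects $g$ to approach a linear combination of $1$, $v$ and $|v|^2$.
The coefficients should solve the acoustic system if $\sigma=1$, and the Stokes--Fourier system if $\sigma=\kappa$ and $\mu\ll\kappa$.

Weak solutions are not known to satisfy all the local conservation laws from which these systems are formally derived.
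One therefore works with a renormalized equation and shows that the resulting \emph{conservation defects} vanish in the limit.
The length of the proof depends heavily on the choice of renormalization.

\subsection{State of the art}

For the classical Boltzmann equation, this approach is the program of Bardos, Golse and Levermore \cite{BGL93}.
Conservation defects were first removed in \cite{BGL00}.
Golse and Levermore \cite{GL} then obtained both limits considered here, under a logarithmic restriction on $\mu$.
That restriction was lifted in \cite{LM} and \cite{JLM}.

For fermions, weak solutions go back to Dolbeault \cite{Do} and Lions \cite{Li}, and fluid limits of strong solutions are treated in \cite{JXZ,JZ,JWZ}.
The two theorems below are due to Sampaio \cite{Sa}, who adapted the method of \cite{BGL93,BGL00,GL}.
We know of no other proof.

From those works we keep the general plan: divide the fluctuation by an affine function of itself, split and symmetrize the defect, and compute the Stokes fluxes from the limiting kinetic equation.
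We also keep the idea of bounding the defect by a Young inequality for the entropy dissipation.
The simplification comes from the unknown
\[
y=\frac{P-M}{P+M}\in[-1,1],\qquad P=\frac fF,\qquad M=\frac{1-f}{1-F}.
\]
Thus we divide by $\frac12(P+M)$, where \cite{Sa} divides by $\frac34P+\frac14M$.
Since $y=\tanh(\frac12\log(P/M))$, the collision product obeys a form of the addition law for $\tanh$, namely \eqref{eq:identity} below.
This identity gives both the linearization of the collision term and the cancellation in the defect.
The remaining nonlinear input consists of two elementary inequalities, Lemmas \ref{lem:entropy} and \ref{lem:young}.

As a result we need no Legendre transforms, Dunford--Pettis or product limit theorems, lower semicontinuity of the entropy, or equicontinuity in time.
We also do not use the Fredholm property of the linearized operator, which \cite{Sa} quotes from the classical theory.
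The weaker fact that we need is proved in Lemma \ref{lem:poincare}.

\section{Main results}

\subsection{Notation}

Put $w=F(1-F)$ and $\tau=\frac14(1+|v|^2)$.
Both $F$ and $w$ are comparable to $e^{-2\tau}$, and $1-F\ge(1+e)^{-1}$.
We write
\[
\vm{\psi}=\int\psi w\,dv,\qquad \vvm{\Phi}=\int\Phi\,d\Lambda,\qquad d\Lambda=b\,FF_*(1-F')(1-F'_*)\,dv\,dv_*d\omega .
\]
For the kernels considered below, $\Lambda$ is invariant under the \emph{collision symmetries} $v\leftrightarrow v_*$ and $(v,v_*)\leftrightarrow(v',v'_*)$.
It is also invariant under the action of $O(N)$ on $(v,v_*,\omega)$.
Set
\[
\delta\psi=\psi+\psi_*-\psi'-\psi'_*,\qquad (\Phi,\Psi)_\Lambda=\tfrac14\vvm{\Phi\Psi},\qquad\|\Phi\|_\Lambda^2=(\Phi,\Phi)_\Lambda .
\]
The linearized collision operator $\mathcal L$ is characterized by $\vm{\phi\,\mathcal L\psi}=(\delta\phi,\delta\psi)_\Lambda$.
Let $\Inv=\operatorname{span}\{1,v_1,\dots,v_N,|v|^2\}$, and let $\pi$ be the orthogonal projection of $L^2(w\,dv)$ onto $\Inv$.
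Finally,
\begin{gather*}
K=\frac{\vm{|v|^2}}{\vm1},\qquad K'=\frac{\vm{|v|^4}}{2\vm{|v|^2}},\qquad\gamma=K'-\frac K2,\\
\zeta_0=\frac{|v|^2-K}2,\qquad\zeta_1=\zeta_0-\gamma=\frac{|v|^2}2-K',\qquad C_1=\vm{\zeta_1^2}=(K')^2\vm1-\tfrac14\vm{|v|^4}.
\end{gather*}
The functions $1,v_1,\dots,v_N,\zeta_0$ are mutually orthogonal, and
\begin{equation}\label{eq:moments}
\vm{v\otimes v}=\frac KN\vm1\,\mathrm{Id},\qquad\vm{\zeta_0\,v\otimes v}=\gamma\frac KN\vm1\,\mathrm{Id},\qquad\vm{\zeta_0^2}=\frac{\gamma K}2\vm1 .
\end{equation}

\subsection{Analytical setting}

As in \cite{Sa}, the kernel $b(z,\omega)$ is a measurable function of $|z|$ and $|z\cdot\omega|$ with $0\le b\le C_b(1+|z|)$.
We exclude only the kernel that vanishes almost everywhere.
This exclusion is implicit in \cite{Sa}, since both theorems fail for free transport.
The upper bound on $b$ gives
\begin{equation}\label{eq:Lambda}
d\Lambda\le C(\tau^{1/2}+\tau_*^{1/2})\,ww_*\,dv\,dv_*d\omega .
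\end{equation}
With $P$ and $M$ as in the introduction, let
\[
X=PP_*M'M'_*,\qquad X'=P'P'_*MM_*,\qquad D=(X'-X)\log(X'/X),
\]
where $D=0$ if $X=X'$, and $D=\infty$ if exactly one of $X,X'$ vanishes.
Because $FF_*(1-F')(1-F'_*)=F'F'_*(1-F)(1-F_*)$, we have $\int\psi Q(f)\,dv=\vvm{\psi(X'-X)}$.
The relative entropy is
\[
H(f|F)=\iint h\,dx\,dv,\qquad h=f\log\frac fF+(1-f)\log\frac{1-f}{1-F}.
\]

\begin{definition}
A weak solution with initial data $f^{in}$ is a distributional solution $0\le f\le1$ of \eqref{eq:bfd} that is weakly continuous from $[0,\infty)$ to $L^1(dx\,dv)$, has $f(0)=f^{in}$, and satisfies
\[
H(f(t)|F)+\frac1{4\eta^2}\int_0^t\!\!\int\vvm D\,dx\,ds\le H(f^{in}|F),\qquad\eta=\sqrt{\kappa\sigma},
\]
for almost every $t\ge0$.
\end{definition}

The definition in \cite{Sa} also requires global balance laws, which we shall not use.
Throughout, $f_n=F+\mu_nwg_n$ is a weak solution with parameters $(\sigma_n,\kappa_n)$, where $\kappa_n,\mu_n\to0$.
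Its initial data $f_n^{in}=F+\mu_nwg^{in}_n$ satisfy the standing assumptions of \cite{Sa}:
\begin{equation}\label{eq:data}
H(f_n^{in}|F)\le C^{in}\mu_n^2,\qquad\int\vm{\zeta g_n^{in}}\,dx=0\quad\text{for all }\zeta\in\Inv .
\end{equation}
Initial value problems in $(t,x)$ are understood weakly, with test functions in $C_c^\infty([0,\infty)\times\T^N)$.
For the Stokes equation the test functions are divergence-free.

\subsection{Acoustic limit}

\begin{theorem}\label{thm:acoustic}
Let $\sigma_n=1$ and $\mu_n\log^{1/4}(1/\mu_n)=o(\sqrt{\kappa_n})$.
Assume that, in the sense of distributions,
\[
\frac1{\vm1}\Big(\vm{g_n^{in}},\ \frac NK\vm{vg_n^{in}},\ \frac{\vm{(|v|^2-K)g_n^{in}}}{\gamma K}\Big)\to(\rho_0,u_0,\theta_0).
\]
Then, for every $T>0$, $g_n$ converges weakly in $L^1([0,T]\times\T^N\times\R^N;w\,dv\,dx\,dt)$ to
\[
g=\rho+u\cdot v+\tfrac12\theta(|v|^2-K).
\]
Here $(\rho,u,\theta)\in L^\infty(dt;L^2(dx))$ is the unique weak solution of
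\[
\partial_t\rho+\frac KN\Div_xu=0,\qquad\partial_tu+\nabla_x(\rho+\gamma\theta)=0,\qquad\partial_t\theta+\frac2N\Div_xu=0
\]
with initial data $(\rho_0,u_0,\theta_0)$.
The functions $\rho$, $u$ and $\theta$ have zero mean on $\T^N$.
\end{theorem}

\subsection{Stokes--Fourier limit}

We define the transport coefficients by their classical variational expressions
\begin{equation}\label{eq:coeff}
\nu=\frac{a(v_1v_2)}{\vm{v_1^2}},\qquad k=\frac{a(v_1\zeta_1)}{C_1},\qquad a(J)=\sup\big\{\vm{J\psi}^2:\psi\in L^\infty(\R^N),\ \|\delta\psi\|_\Lambda\le1\big\}.
\end{equation}
Suppose $J=\mathcal L\hat J$ with $\hat J\in L^2(\tau w\,dv)$.
Then $\vm{J\psi}=(\delta\hat J,\delta\psi)_\Lambda$, and truncations of $\hat J$ show that $a(J)=\|\delta\hat J\|_\Lambda^2=\vm{J\hat J}$.
So $\nu$ and $k$ agree with the coefficients in \cite[Section 7]{Sa}.
Let $\Pi$ be the Leray projection, acting on periodic distributions.

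\begin{theorem}\label{thm:stokes}
Let $\sigma_n=\kappa_n$ and $\mu_n\log^{1/4}(1/\mu_n)=o(\kappa_n)$.
Assume that, in the sense of distributions,
\[
\Big(\frac N{K\vm1}\Pi\vm{vg_n^{in}},\ \frac1{C_1}\vm{\zeta_1g_n^{in}}\Big)\to(u_0,\theta_0).
\]
Then $0<\nu,k<\infty$ and, for every $T>0$, $g_n$ converges weakly in $L^1([0,T]\times\T^N\times\R^N;w\,dv\,dx\,dt)$ to
\[
g=u\cdot v+\theta\big[\tfrac12(|v|^2-K)-\gamma\big].
\]
Here $(u,\theta)\in L^\infty(dt;L^2(dx))$ is the unique weak solution of
\[
\partial_tu+\nabla_xp=\nu\Delta_xu,\qquad\Div_xu=0,\qquad\partial_t\theta=k\Delta_x\theta
\]
with initial data $(u_0,\theta_0)$.
The functions $u$ and $\theta$ have zero mean on $\T^N$.
\end{theorem}

\begin{remark}
Theorems 1 and 2 of \cite{Sa} assume the stronger conditions with $\log^{1/2}$ in place of $\log^{1/4}$.
The exponent $1/4$ is the one that \cite{GL} obtains for classical hard spheres.
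We do not reach the logarithm-free scalings known for the classical equation \cite{LM,JLM}.
\end{remark}

Section \ref{sec:entropy} contains the entropy estimates and the identity for the collision product.
Section \ref{sec:linear} identifies the form of the limit, and Section \ref{sec:defects} removes the defects.
The theorems are proved in Sections \ref{sec:acoustic} and \ref{sec:stokes}.

\section{Consequences of the entropy inequality}\label{sec:entropy}

We fix $T>0$, take $n$ large, and omit the index $n$ in estimates.
Constants $C$ do not depend on $n$.
Under the hypotheses of either theorem,
\[
\ell:=\log(1/\mu)\ge1,\qquad\eta\to0,\qquad\varepsilon:=\mu\ell^{1/4}/\eta\to0 .
\]
Write $\I(\Phi)=\int_0^T\!\int\vvm\Phi\,dx\,dt$.
The entropy inequality and \eqref{eq:data} give
\begin{equation}\label{eq:apriori}
H(f(t)|F)\le C^{in}\mu^2\quad\text{for $t=0$ and a.e.\ $t>0$},\qquad\I(D)\le4C^{in}\mu^2\eta^2 .
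\end{equation}

\subsection{Renormalization}

Define
\[
Z=\frac{P+M}2,\qquad y=\frac{P-M}{P+M},\qquad G=\frac{2y}\mu .
\]
Then $|y|\le1$, $P=Z(1+y)$ and $M=Z(1-y)$.
Since $P-M=(f-F)/w=\mu g$, we have $G=g/Z$.
The relation $FP+(1-F)M=1$ becomes
\begin{equation}\label{eq:Z}
\frac1Z=1-(1-2F)y .
\end{equation}
In particular $Z\ge\frac12$ and $|Z-1|\le Z|y|\le\frac12Z+\frac12Zy^2$.
It follows that
\begin{equation}\label{eq:Zbounds}
Z\le2+Zy^2,\qquad|g-G|=|Z-1|\,|G|\le\frac2\mu Zy^2 .
\end{equation}

\subsection{Bounds on the fluctuations}

The next lemma plays the role of \cite[Proposition 3.3]{BGL93}.

\begin{lemma}\label{lem:entropy}
For $s\in\{0,\frac12,1\}$, at $t=0$ and at almost every $t>0$,
\[
\int\vm{\tau^sZy^2}\,dx\le C\mu^2\ell^s .
\]
\end{lemma}

\begin{proof}
As a function of $f$, the density $h$ and its derivative vanish at $F$, and its second derivative is $1/(f(1-f))$.
Every number $c$ between $f$ and $F$ satisfies $c(1-c)\le f(1-F)+F(1-f)=2wZ$.
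By Taylor's formula,
\[
h\ge\frac{(f-F)^2}{4wZ}=wZy^2 .
\]
This proves the case $s=0$.
It also bounds the contribution of $\{\tau\le4\ell\}$ when $s=1$.

Where $\tau>4\ell$, we use $wZy^2\le wZ|y|=\frac12|f-F|$.
If $f>e^\tau F$, then $h\ge f\tau+(1-f)\log(1-f)\ge f(\tau-1)\ge\frac12\tau f$.
So in all cases $\tau wZy^2\le h+\tau e^\tau F$ in this region.
Moreover $\int_{\tau>4\ell}\tau e^\tau F\,dv\le Ce^{-2\ell}=C\mu^2$.
This proves the case $s=1$, and the Cauchy--Schwarz inequality gives $s=\frac12$.
\end{proof}

By \eqref{eq:Lambda}, Lemma \ref{lem:entropy} and the collision symmetries,
\begin{equation}\label{eq:L2}
\I(e^\tau Z_*y_*^2)+\I(Y^2)\le C\mu^2\ell^{1/2},\qquad\text{where }Y=|y|+|y_*|+|y'|+|y'_*| .
\end{equation}

\subsection{The collision product}

Set
\[
\Z=ZZ_*Z'Z'_*,\qquad r=\frac{X'-X}{2\Z},\qquad q=\frac{2r}{\mu\eta}.
\]

\begin{lemma}\label{lem:identity}
We have
\begin{equation}\label{eq:identity}
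r=(1+yy_*)(y'+y'_*)-(1+y'y'_*)(y+y_*).
\end{equation}
Moreover $|r|\le8$ and $r^2\le64D$, so that $\I(q^2)\le C$.
Finally, for almost every $t$,
\begin{equation}\label{eq:linearization}
\int\big\|\eta^{-1}\delta G+q\big\|_\Lambda\,dx\le C\varepsilon .
\end{equation}
\end{lemma}

\begin{proof}
With $A=1+yy_*$ and $S=y+y_*$, we have $(1\pm y)(1\pm y_*)=A\pm S$.
Hence $X=\Z(A+S)(A'-S')$ and $X'=\Z(A'+S')(A-S)$.
Subtracting gives \eqref{eq:identity}.

Since $0\le X,X'\le16\Z$ and $\Z\ge\frac1{16}$, we get $|r|\le8$ and
\[
D\ge\frac{(X'-X)^2}{\max(X,X')}\ge\frac{\Z r^2}4\ge\frac{r^2}{64}.
\]
The bound on $\I(q^2)$ now follows from \eqref{eq:apriori}.

By \eqref{eq:identity},
\begin{equation}\label{eq:quadratic}
|\delta y+r|\le2|yy_*|+2|y'y'_*| .
\end{equation}
By \eqref{eq:Lambda}, $\|y'y'_*\|_\Lambda^2=\|yy_*\|_\Lambda^2\le C\vm{\tau^{1/2}y^2}\vm{y^2}$.
Lemma \ref{lem:entropy} and the Cauchy--Schwarz inequality in $x$ give $\int\|\delta y+r\|_\Lambda\,dx\le C\mu^2\ell^{1/4}$.
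Multiplying by $2/(\mu\eta)$ yields \eqref{eq:linearization}.
\end{proof}

Put $m=\min(X,X')$.
Since $P\le2Z$ and $M\le1+e$,
\begin{equation}\label{eq:m}
m\le C\min(ZZ_*,Z'Z'_*).
\end{equation}

\begin{lemma}\label{lem:young}
For every measurable $\Phi\ge0$ and every $\alpha>0$,
\[
\I\big(\Phi|X'-X|\big)\le\frac{C\mu^2\eta^2}\alpha+\alpha\,\I\big(\Phi^2e^{\alpha\Phi}m\big).
\]
\end{lemma}

\begin{proof}
Let $s\ge0$.
If $\max(X,X')>e^sm$, then $s|X'-X|\le D$.
Otherwise $|X'-X|\le(e^s-1)m\le se^sm$.
Thus $s|X'-X|\le D+s^2e^sm$.
Take $s=\alpha\Phi$, integrate, and use \eqref{eq:apriori}.
\end{proof}

\section{The linearized collision operator and the limit fluctuation}\label{sec:linear}

We need a single fact about $\mathcal L$.
For hard spheres and the usual cutoff hard potentials, it follows at once from the classical spectral gap \cite{BM}, because $w$ and $\Lambda$ are comparable to their Maxwellian analogues.
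The proof below covers all our kernels.
It combines two traditional ideas, the ``identity minus compact'' structure of $\mathcal L$ and the determination of the collision invariants by differentiation (see \cite{CIP}).

\begin{lemma}\label{lem:poincare}
For all $\psi\in L^1(\tau^2w\,dv)$, we have $\vm{\tau^2|\psi-\pi\psi|}\le C\|\delta\psi\|_\Lambda$.
\end{lemma}

\begin{proof}
Write $v_*=v+z_1+z_2$ with $z_i=s_i\omega_i$, where $\omega_1=\omega$, the pair $(\omega_1,\omega_2)$ is orthonormal, and $s_2>0$.
Then
\[
v'=v+z_1,\qquad v'_*=v+z_2,\qquad dv_*d\omega=s_2^{N-2}\,ds_1ds_2\,d\omega_1d\omega_2,
\]
and $b$ depends only on $(|s_1|,s_2)$.
Choose $L\ge1$ and a set $U\subset[1/L,L]^2$ of positive measure on which $b\ge1/L$.
Let $\mathsf p$ be the uniform probability measure on the product of $U$ with the set of orthonormal pairs.
Then
\begin{equation}\label{eq:restricted}
\iint(\delta\psi)^2ww_*\,d\mathsf p\,dv\le C\|\delta\psi\|_\Lambda^2 .
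\end{equation}
If the lemma fails, there are functions $\psi_j$ with $\pi\psi_j=0$, $\vm{\tau^2|\psi_j|}=1$ and $\|\delta\psi_j\|_\Lambda\to0$.

\proofpart{1}{Large velocities}
For $v\ne0$, let $\Omega_v$ be the set where $\omega_1\cdot v$ and $\omega_2\cdot v$ are both less than $-|v|/2$.
Its $\mathsf p$-measure is positive and independent of $v$.
On $\Omega_v$, each $z\in\{z_1,z_2,z_1+z_2\}$ satisfies $|z|\le2L$ and $|v+z|^2\le|v|^2-|v|/L+4L^2$.
Hence
\[
w(v)\le Ce^{-|v|/(2L)}w(v+z),\qquad\tau(v)\le C\tau(v+z).
\]
Multiply the inequality $|\psi|\le|\psi_*|+|\psi'|+|\psi'_*|+|\delta\psi|$ by $\tau^2w$, and integrate over $\Omega_v$ and $|v|>R$.
In the first three terms, change variables $v\mapsto v+z$.
In the last, use the Cauchy--Schwarz inequality, \eqref{eq:restricted}, and the bound $\tau^4w/w_*\le C\tau^4e^{-|v|/(2L)}$ on $\Omega_v$.
We obtain
\[
\int_{|v|>R}\tau^2|\psi_j|w\,dv\le Ce^{-R/(2L)}+C\|\delta\psi_j\|_\Lambda .
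\]

\proofpart{2}{Local compactness}
Under $\mathsf p$, each of $z_1$, $z_2$ and $z_1+z_2$ has a rotation-invariant law with absolutely continuous radial part.
Each therefore has an integrable density, with compact support.
Averaging the identity $\psi=\psi'+\psi'_*-\psi_*+\delta\psi$ against $\mathsf p$ and using \eqref{eq:restricted}, we find
\[
\psi_j=\chi*\psi_j+o(1)\quad\text{in }L^1_{loc},
\]
for a fixed compactly supported $\chi\in L^1$.
Thus $(\psi_j)$ is precompact in $L^1_{loc}$.
By Part 1, a subsequence converges in $L^1(\tau^2w\,dv)$.
Its limit $\psi$ satisfies $\psi\ne0$, $\pi\psi=0$, and $\delta\psi=0$ almost everywhere for $d\mathsf p\,dv$.

\proofpart{3}{The limit is a collision invariant}
Let $\phi$ be a mollification of $\psi$, and let $U_1$ be the support of Lebesgue measure restricted to $U$.
By translation invariance and continuity, $\delta\phi=0$ for all $v$, all orthonormal pairs, and all $(s_1,s_2)\in U_1$.
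A smooth function of $(s_1,s_2)$ that vanishes on $U_1$ has zero gradient there, since otherwise $U_1$ would locally lie in a curve.
Applying this twice gives, on $U_1$,
\[
0=\partial_{s_1}\partial_{s_2}\delta\phi=\omega_1\cdot\nabla^2\phi(v+z_1+z_2)\,\omega_2 .
\]
As $v$ and the pair are arbitrary, $\nabla^2\phi=c(v)\,\mathrm{Id}$.
For $i\ne l$ we have $\partial_lc=\partial_i(\partial_i\partial_l\phi)=0$, so $c$ is constant and $\phi\in\Inv$.
Hence $\psi\in\Inv$, which contradicts $\pi\psi=0$ and $\psi\neq0$.
\end{proof}

\begin{lemma}\label{lem:limit}
Every subsequence has a further subsequence along which, for every $T>0$:
\begin{enumerate}
\item $G_n\to g$ weakly-$*$ in $L^\infty(dt;L^2(w\,dv\,dx))$, and $g_n\to g$ weakly in $L^1([0,T]\times\T^N\times\R^N;w\,dv\,dx\,dt)$;
\item $G_n^{in}\to g^{in}$ weakly in $L^2(w\,dv\,dx)$, and $\vm{\zeta g_n^{in}}\to\vm{\zeta g^{in}}$ in distributions for all $\zeta\in\Inv$;
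\item $q_n\to q_\infty$ weakly in $L^2(d\Lambda\,dx\,dt)$ on $[0,T]$.
\end{enumerate}
The limit has the form $g=\rho+u\cdot v+\theta\zeta_0$, with $\rho,u,\theta\in L^\infty(dt;L^2(dx))$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:entropy} and \eqref{eq:Zbounds}, at $t=0$ and almost every $t>0$,
\[
\int\vm{G_n^2}\,dx\le C,\qquad\int\vm{\tau|g_n-G_n|}\,dx\le C\mu_n\ell_n\to0 .
\]
Together with $\I(q_n^2)\le C$, this gives the three convergences.
By \eqref{eq:linearization}, $\int_0^T\!\int\|\delta G_n\|_\Lambda\,dx\,dt\le C\eta_n$.
Lemma \ref{lem:poincare} then shows that $G_n-\pi G_n\to0$ in $L^1$, so $g=\pi g$.
\end{proof}

\section{Vanishing of conservation defects}\label{sec:defects}

We first derive the equation for the moments of $G$.
Apply Lemma \ref{lem:young} with $\Phi=\tau/Z\le2\tau$ and $\alpha=\frac14$.
By \eqref{eq:m} and \eqref{eq:Zbounds}, $\Phi^2e^{\alpha\Phi}m\le Ce^\tau(1+Z_*y_*^2)$.
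So \eqref{eq:L2} gives
\begin{equation}\label{eq:integrable}
\I\big(\tau Z^{-1}|X'-X|\big)<\infty .
\end{equation}
Since $Z\le1/(2w)$, it follows that $Q(f)$ is integrable on $[0,T]\times\T^N\times\{|v|\le R\}$ for every $R$.
Therefore $f$ is absolutely continuous along almost every line $t\mapsto(t,x+tv/\sigma,v)$, with initial value $f^{in}(x,v)$.

Now $y=(f-F)/(F+(1-2F)f)$ is a smooth function of $f\in[0,1]$, with derivative $1/(2wZ^2)$.
The chain rule along these lines gives
\[
w\,(\partial_t+\sigma^{-1}v\cdot\nabla_x)G=\frac{Q(f)}{\mu\eta^2Z^2}.
\]
By \eqref{eq:integrable} and $|G|\le2/\mu$, we may integrate this against any measurable $\psi(v)$ with $|\psi|\le C\tau$.
The result is
\begin{equation}\label{eq:moment}
\partial_t\vm{\psi G}+\frac1\sigma\Div_x\vm{v\psi G}=\mathcal C(\psi):=\frac{\vvm{\psi Z^{-2}(X'-X)}}{\mu\eta^2},\qquad\vm{\psi G}\big|_{t=0}=\vm{\psi G^{in}} .
\end{equation}

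\begin{lemma}\label{lem:defects}
In $L^1([0,T]\times\T^N)$:
\begin{enumerate}
\item $\mathcal C(\zeta)=O(\varepsilon^{1/2})$ for every $\zeta\in\Inv$;
\item $\eta\,\mathcal C(\psi)=(\delta\psi,q)_\Lambda+O(\varepsilon\eta)$ for every bounded $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda=1/(ZZ_*)$ and $E=\tau+\tau_*=\tau'+\tau'_*$, and define
\[
\Phi_1=\tau|y_*|(Z^{-1}+\lambda'),\qquad\Phi_2=E|r|(\lambda+\lambda'),\qquad\Phi_3=|Z^{-2}-\Z^{-1}| .
\]

\proofpart{1}{Reduction to the three weights}
We split the defect as in \cite{GL,Sa}, writing $Z^{-2}=Z^{-2}(1-Z_*^{-2})+\lambda^2$.
The collision symmetries, whose use is justified by \eqref{eq:integrable}, and $\delta\zeta=0$ give
\[
\mu\eta^2\mathcal C(\zeta)=\vvm{\zeta Z^{-2}(1-Z_*^{-2})(X'-X)}+\tfrac14\vvm{(\zeta+\zeta_*)(\lambda+\lambda')(\lambda-\lambda')(X'-X)} .
\]
By \eqref{eq:Z}, $|1-Z_*^{-2}|\le3|y_*|$.
So the first integrand is at most $C\Phi_1|X'-X|$ in absolute value.

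For the second, \eqref{eq:Z} also gives
\[
|\lambda-1+y+y_*|\le2\beta,\qquad\beta:=F|y|+F_*|y_*|+|yy_*| .
\]
Combining this with its primed version and \eqref{eq:quadratic}, we get the cancellation
\[
|\lambda-\lambda'|\le|r|+4(\beta+\beta').
\]
Since $\tau F$ is bounded and $|y|\le1$, we have $E\beta\le C(\tau|y_*|+\tau_*|y|)$, and likewise for $E\beta'$.
The factor $(\lambda+\lambda')|X'-X|$ is invariant under the collision symmetries, so the four resulting terms have the same integral.
As $\lambda\le2/Z$, we conclude that
\begin{equation}\label{eq:red1}
\mu\eta^2|\mathcal C(\zeta)|\le C\vvm{(\Phi_1+\Phi_2)|X'-X|} .
\end{equation}

For bounded $\psi$, the symmetries of $q$ give $(\delta\psi,q)_\Lambda=\vvm{\psi q}$.
Therefore
\begin{equation}\label{eq:red2}
\mu\eta\,\big|\eta\,\mathcal C(\psi)-(\delta\psi,q)_\Lambda\big|\le\|\psi\|_\infty\vvm{\Phi_3|X'-X|} .
\end{equation}

\proofpart{2}{The weights $\Phi_1$ and $\Phi_3$}
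We have $\Phi_1\le6\tau$ and $\Phi_3\le16$, and \eqref{eq:Z} gives $\Phi_3\le CY/Z$.
By \eqref{eq:m} and \eqref{eq:Zbounds},
\[
\Phi_1^2m\le C\tau^2Z_*y_*^2,\qquad\Phi_3^2m\le CY^2Z_*\le C(Y^2+Z_*y_*^2).
\]
Take $\alpha=\eta\ell^{-1/4}$, which is less than $\frac1{12}$ for large $n$.
For $i=1,3$, \eqref{eq:L2} gives $\I(\Phi_i^2e^{\alpha\Phi_i}m)\le C\mu^2\ell^{1/2}$.
By Lemma \ref{lem:young},
\[
\I\big(\Phi_i|X'-X|\big)\le C\mu^2\eta\ell^{1/4}=C\varepsilon\mu\eta^2\qquad(i=1,3).
\]

\proofpart{3}{The weight $\Phi_2$}
Here $\Phi_2\le64E$, and $\Phi_2^2m\le CE^2r^2$ by \eqref{eq:m}.
Take $\alpha=\frac1{256}$.
H\"older's inequality, Lemma \ref{lem:identity} and $ww_*\le Ce^{-2E}$ give
\[
\I(E^2e^{E/4}r^2)\le\I(r^2)^{3/4}\,\I(E^8e^Er^2)^{1/4}\le C(\mu\eta)^{3/2}.
\]
Since $\mu/\eta\le\varepsilon$, Lemma \ref{lem:young} yields
\[
\I\big(\Phi_2|X'-X|\big)\le C(\mu\eta)^{3/2}\le C\varepsilon^{1/2}\mu\eta^2 .
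\]
Inserting the three bounds in \eqref{eq:red1} and \eqref{eq:red2} proves the lemma.
\end{proof}

\section{The acoustic limit theorem}\label{sec:acoustic}

In this section and the next, we work along a subsequence given by Lemma \ref{lem:limit}.
In each case the limit will be uniquely determined, so the whole sequence converges.

In both scalings, we can take $\psi=\zeta\in\Inv$ in \eqref{eq:moment} and use test functions of $t$ alone.
Lemma \ref{lem:defects}(1) and \eqref{eq:data} give $\int\vm{\zeta g}\,dx=\int\vm{\zeta g^{in}}\,dx=0$ for almost every $t$.
Hence
\begin{equation}\label{eq:means}
\int\rho\,dx=0,\qquad\int u\,dx=0,\qquad\int\theta\,dx=0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:acoustic}]
With $\sigma_n=1$, Lemmas \ref{lem:limit} and \ref{lem:defects}(1) let us pass to the limit in \eqref{eq:moment}.
For every $\zeta\in\Inv$,
\[
\partial_t\vm{\zeta g}+\Div_x\vm{v\zeta g}=0,\qquad\vm{\zeta g}\big|_{t=0}=\vm{\zeta g^{in}}=\lim_n\vm{\zeta g_n^{in}} .
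\]
By \eqref{eq:moments}, the choices $\zeta=1,v_i,\zeta_0$ give the acoustic system with initial data $(\rho_0,u_0,\theta_0)$.
Each Fourier coefficient of a weak solution solves a linear system of ordinary differential equations with prescribed initial value.
The solution is therefore unique.
\end{proof}

\section{The Stokes--Fourier limit}\label{sec:stokes}

\begin{proof}[Proof of Theorem \ref{thm:stokes}]
Here $\sigma_n=\kappa_n=\eta_n$.

\proofpart{1}{The constraints and the limiting kinetic equation}
Multiply \eqref{eq:moment} by $\eta_n$ and let $n\to\infty$.
For $\zeta\in\Inv$, Lemma \ref{lem:defects}(1) gives $\Div_x\vm{v\zeta g}=0$.
Taking $\zeta=1$ and $\zeta=v_i$, we find $\Div_xu=0$ and $\nabla_x(\rho+\gamma\theta)=0$.
By \eqref{eq:means}, $\rho+\gamma\theta=0$, so
\[
g=u\cdot v+\theta\zeta_1 .
\]
For bounded $\psi$, Lemma \ref{lem:defects}(2) gives
\begin{equation}\label{eq:kinetic}
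\Div_x\vm{v\psi g}=(\delta\psi,q_\infty)_\Lambda .
\end{equation}

\proofpart{2}{The transport coefficients}
Put $\zeta_j=v_j$ for $2\le j\le N$, and $J_j=v_1\zeta_j$ for $1\le j\le N$.
The $\zeta_j$, $1\le j\le N$, are mutually orthogonal.
Each $J_j$ is orthogonal to $\Inv$, by parity and the definition of $K'$.
Since $|J_j|\le C\tau^2$, Lemma \ref{lem:poincare} gives $|\vm{J_j\psi}|\le C\|\delta\psi\|_\Lambda$.

Let $\mathcal H$ be the closure of $\{\delta\psi:\psi\in L^\infty\}$ in $L^2(\Lambda)$.
By the Riesz theorem there is a unique $\Xi_j\in\mathcal H$ such that
\begin{equation}\label{eq:riesz}
\vm{J_j\psi}=(\Xi_j,\delta\psi)_\Lambda\qquad\text{for all }\psi\in L^\infty .
\end{equation}
Then $a_j:=a(J_j)=\|\Xi_j\|_\Lambda^2$ is finite, and it is positive because $J_j\ne0$.

By uniqueness, the assignment $J_j\mapsto\Xi_j$ commutes with orthogonal changes of the velocity coordinates.
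For $j\ge2$ and $l\ne j$, the reflection $v_j\mapsto-v_j$ changes the sign of $J_j$ and fixes $J_l$.
Hence the $\Xi_j$ are mutually orthogonal.
Permuting coordinates shows that $a_2=\dots=a_N$.
So, by \eqref{eq:coeff},
\[
a_1/\vm{\zeta_1^2}=k,\qquad a_j/\vm{\zeta_j^2}=\nu\quad(j\ge2).
\]

\proofpart{3}{The evolution of a Fourier mode}
Fix $\xi\in2\pi\mathbb Z^N\setminus\{0\}$, and write $\widehat\phi=\int\phi\,e^{-i\xi\cdot x}dx$.
Extend $(\cdot,\cdot)_\Lambda$ bilinearly to complex functions.
Choose orthonormal velocity coordinates with $\xi=|\xi|e_1$; this does not affect $w$ or $\Lambda$.
Incompressibility means $\widehat u_1=0$, so
\[
\widehat g=\sum_{l=1}^Nc_l(t)\zeta_l,\qquad c_1=\widehat\theta,\qquad c_l=\widehat u_l\quad(l\ge2).
\]
By \eqref{eq:riesz}, equation \eqref{eq:kinetic} becomes
\[
i|\xi|\sum_lc_l\,(\Xi_l,\delta\psi)_\Lambda=(\delta\psi,\widehat q_\infty)_\Lambda\qquad\text{in }L^2(0,T).
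\]
Letting $\delta\psi\to\Xi_j$ gives $(\Xi_j,\widehat q_\infty)_\Lambda=i|\xi|a_jc_j$.

For each $n$ the function $\widehat G_n$ is bounded, so \eqref{eq:riesz} applies to it.
With \eqref{eq:linearization} and Lemma \ref{lem:limit}(3), this yields
\[
\frac1{\eta_n}\vm{J_j\widehat G_n}=\big(\Xi_j,\eta_n^{-1}\delta\widehat G_n\big)_\Lambda\rightharpoonup-(\Xi_j,\widehat q_\infty)_\Lambda=-i|\xi|a_jc_j\qquad\text{weakly in }L^1(0,T).
\]
The Fourier coefficient of \eqref{eq:moment} with $\psi=\zeta_j$ reads
\[
\frac d{dt}\vm{\zeta_j\widehat G_n}+\frac{i|\xi|}{\eta_n}\vm{J_j\widehat G_n}=\widehat{\mathcal C_n(\zeta_j)},\qquad\vm{\zeta_j\widehat G_n}\big|_{t=0}=\vm{\zeta_j\widehat G_n^{in}} .
\]
Its right-hand side tends to zero in $L^1(0,T)$ by Lemma \ref{lem:defects}(1).
In the limit,
\[
\vm{\zeta_j^2}\frac{dc_j}{dt}+|\xi|^2a_jc_j=0,\qquad\vm{\zeta_j^2}\,c_j(0)=\vm{\zeta_j\widehat g^{\,in}} .
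\]

By Lemma \ref{lem:limit}(2), $u_0=\Pi\vm{vg^{in}}/\vm{v_1^2}$ and $\theta_0=\vm{\zeta_1g^{in}}/C_1$.
These functions lie in $L^2(dx)$, and they have zero mean by \eqref{eq:data}.
The projection $\Pi$ removes the component of a Fourier coefficient along $\xi$ and leaves the others unchanged.
Thus $c_1(0)=\widehat\theta_0$ and $c_j(0)=(\widehat u_0)_j$ for $j\ge2$, and therefore
\[
\widehat u(t)=e^{-\nu|\xi|^2t}\,\widehat u_0,\qquad\widehat\theta(t)=e^{-k|\xi|^2t}\,\widehat\theta_0 .
\]
By \eqref{eq:means}, these formulas also hold for $\xi=0$.
They define a weak solution of the Stokes--Fourier system with initial data $(u_0,\theta_0)$.
Any weak solution satisfies them, as one sees by testing against Fourier modes, so this solution is unique.
\end{proof}

\end{document}
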